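\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\nn}{\nonumber}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Exact Helical Ground States of Spin-Orbit Coupled $F\!=\!2$ Cyclic Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the ground state of two-dimensional $F\!=\!2$ spinor Bose-Einstein condensates (BECs) with cyclic interactions and weak Rashba spin-orbit coupling (SOC). Numerical studies of the cyclic phase have found two-dimensional lattice textures. We prove that below a nonzero SOC strength, independent of the system size, the full Gross-Pitaevskii energy is minimized by a single one-dimensional helix and by no other periodic texture. The order parameter (OP) and the energy are obtained in closed form. The helix turns about a twofold axis of the cyclic OP for $c_2<20c_1$, and about a threefold axis, with a spontaneous magnetization, for $c_2>20c_1$. The same helices fill the bulk of a wide trap.
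\end{abstract}

\maketitle

Synthetic gauge fields~\cite{NIST,juzeliunas} have made it possible to ask how spin-orbit coupling (SOC) organizes the order parameter (OP) of a spinor Bose-Einstein condensate (BEC). For $F\!=\!1/2$ and $F\!=\!1$, Rashba SOC leads to a plane wave or a standing wave~\cite{wang}. The same holds in the ferromagnetic and polar regions of $F\!=\!2$, where one state minimizes the single-particle and interaction energies together. In the cyclic region~\cite{F=2} no such state exists, and the texture is decided by their competition.

Kawakami, Mizushima, and Machida~\cite{kawakami} traced the textures to a helical modulation of the OP. Solving the Gross-Pitaevskii (GP) equation numerically in a trap, they found a hexagonal lattice and a $\frac13$-vortex lattice in the cyclic region, which they interpreted as networks of helices. Xu, L\"u, and You~\cite{xu} obtained triangular and square lattices from superposed single-particle ground states and from the GP equation. These patterns were later classified by symmetry~\cite{xu2} and found in self-bound condensates~\cite{kaur}. This picture rests on numerical minimization or on an ansatz suited to strong SOC. To our knowledge, the true ground state of an extended cyclic condensate has not been established at any nonzero Rashba coupling.

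The purpose of this paper is to settle this question, with no ansatz, on a finite interval of SOC strengths. We show that every network of helices, with or without vortex cores, has a higher energy there than a single helix. This gives two exact phases that are absent from the phase diagram of Ref.~\cite{kawakami}, together with their exact boundary. An explicit trial state then shows that the helix gives way to two-dimensional textures at stronger SOC. All arguments are analytic.

% =====================================================================
We take $\hbar=m=1$ and describe the condensate by the OP $\Psi=[\psi_2,\dots,\psi_{-2}]^T$ and the energy
\begin{eqnarray}\label{H}
H&=&\int d^2\bm r\,\Big[\tfrac12|\nabla\Psi|^2-\kappa(J_x^x+J_y^y)\nn\\
&&\qquad+\tfrac12\big(c_0n^2+c_1\bm S^2+c_2|A|^2\big)\Big].
\end{eqnarray}
Here $F_a$ are the spin-2 matrices, $J_i^a=\im\Psi^\dagger F_a\partial_i\Psi$, $n=\Psi^\dagger\Psi$, $\bm S=\Psi^\dagger\bm F\Psi$, and $A=\sum_m(-1)^m\psi_m\psi_{-m}/\sqrt5$. Up to the normalization of $\kappa$, this is the precise Rashba form ($\beta=\sqrt6/2$) of Ref.~\cite{kawakami}. We assume $c_0,c_1,c_2>0$ and, for a density $\bar n$, define
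\begin{equation}
c=\min(c_1,c_2/20),\qquad g=\kappa^2/(c\bar n).
\end{equation}
For a unit vector $\hat{\bm u}$ in the plane, let $\hat{\bm v}=\hat{\bm z}\times\hat{\bm u}$. The subscripts $u$ and $v$ denote components along these vectors. By a \emph{helix} we mean
\begin{equation}\label{helix}
\Psi=\sqrt{\bar n}\,\exp[i\kappa(\hat{\bm u}\cdot\bm r)F_u]\,\Phi,
\end{equation}
up to a translation and a global phase. With $\hat{\bm u}$ as the quantization axis, $\Phi=\Phi_2$ for $c_2<20c_1$ and $\Phi=\Phi_3$ for $c_2>20c_1$, where
\begin{eqnarray}\label{Phi}
\Phi_2&=&\tfrac14\big[\sqrt{4+g},\,0,\,i\sqrt{8-2g},\,0,\,\sqrt{4+g}\big]^T,\nn\\
\Phi_3&=&\tfrac1{\sqrt6}\big[\sqrt{2+g},\,0,\,0,\,\sqrt{4-g},\,0\big]^T.
\end{eqnarray}
At $c_2=20c_1$, $\Phi$ is any unit spinor with the same nematic tensor (defined below) as these two.

Our result is that there is a number $g_0>0$, depending only on the ratios $c_0:c_1:c_2$, such that the following statements hold for $g<g_0$.

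(i) Every periodic OP of mean density $\bar n$, whatever the size and shape of its cell, satisfies
\begin{equation}\label{main}
\frac{H}{\rm area}\ \ge\ \frac{c_0\bar n^2}{2}-\kappa^2\bar n-\frac{\kappa^4}{8c}.
\end{equation}
\emph{Equality holds if and only if the OP is a helix.} The right side is therefore the exact ground-state energy density in any commensurate box and in the thermodynamic limit.

(ii) Add a continuous confining potential $W(\bm r/R)\ge0$. Let $R$ and the particle number tend to infinity, with the chemical potential tending to $\mu$. Fix $\bm r_0$ such that $\bar n=[\mu+\kappa^2-W(\bm r_0)]/c_0$ is positive and gives $g<g_0$. Consider any limit of ground states seen from the point $R\bm r_0$, and divide a disk of radius $L/\kappa$ into cells of size $1/\kappa$. To any prescribed accuracy, the limit is a helix in all but $O(L)$ of these cells. If it is periodic, it is exactly a helix.

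% =====================================================================
We first analyze one-dimensional modulations. Introduce the traceless nematic tensor $N_{ab}=\re\Psi^\dagger F_aF_b\Psi-2n\delta_{ab}$. Every quartic invariant of phase and spin rotations is a combination of $n^2$, $\bm S^2$, and $|A|^2$~\cite{F=2}. Evaluating $\tr N^2$ on the cyclic, ferromagnetic, and polar unit spinors gives $0$, $6$, and $6$. Hence
\begin{equation}\label{N2}
\bm S^2+20|A|^2=\tfrac23\tr N^2\ \ge\ N_{uu}^2 .
\end{equation}

From now on we measure lengths in units of $1/\kappa$, $\Psi$ in units of $\sqrt{\bar n}$, and energy densities in units of $\kappa^2\bar n$. Set
\begin{eqnarray}\label{w}
w&=&\tfrac12|\nabla\Psi|^2-J_x^x-J_y^y+n+\frac g8+\frac Vg,\\
V&=&\big[c_0(n-1)^2+c_1\bm S^2+c_2|A|^2\big]/2c.\nn
\end{eqnarray}
When the mean of $n$ is $1$, the mean of $w$ is the difference between the two sides of Eq.~(\ref{main}). We shall prove $\int w\ge0$ with no constraint on the particle number. The letter $C$ and the symbol $O(\cdot)$ involve constants that depend only on $c_0:c_1:c_2$, unless stated otherwise.

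For a constant direction $\hat{\bm u}$, put $D_i=\partial_i-iu_iF_u$ and $N^*=\frac g4(3\hat{\bm u}\hat{\bm u}-1)$. Completing squares with Eq.~(\ref{N2}) gives
\begin{eqnarray}\label{wU}
w&=&\tfrac12|D\Psi|^2-J_v^v+U,\\
gU&=&\frac{c_0}{2c}(n-1)^2+\tfrac13\tr(N-N^*)^2\nn\\
&&+\frac{(c_1-c)\bm S^2+(c_2-20c)|A|^2}{2c}\ \ge\ 0.\nn
\end{eqnarray}
If $\Psi$ depends only on $\hat{\bm u}\cdot\bm r$, then $J_v^v=0$ and $w\ge0$. Equality requires the form (\ref{helix}) with $U(\Phi)=0$.

The spinors (\ref{Phi}) have $U=0$ for $g\le4$. To see that there are no others when $c_2\neq20c_1$, note that $U=0$ saturates Eq.~(\ref{N2}) with $N_{uu}=g/2>0$. The difference of the two sides of that inequality is then stationary:
\begin{equation}
N_{uu}(F_u^2-2)\Phi=(\bm S\cdot\bm F)\Phi+4\sqrt5A\,\mathcal T\Phi,
\end{equation}
where $(\mathcal T\Phi)_m=(-1)^m\Phi^*_{-m}$.

For $c_2<20c_1$ we have $\bm S=0$. Choosing $A>0$ gives $(m^2-2)\Phi_m=2(-1)^m\Phi_{-m}^*$. The components $m=\pm1$ vanish, the components $m=\pm2$ are complex conjugates, and the component $m=0$ is imaginary. This is the first spinor in Eq.~(\ref{Phi}), up to a phase and a rotation about $\hat{\bm u}$.

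For $c_2>20c_1$ we have $A=0$ and $(F_u^2-2-\hat{\bm S}\cdot\bm F)\Phi=0$. Suppose that the unit vector $\hat{\bm S}$ makes an angle $0<\vartheta<\pi$ with $\hat{\bm u}$. After a rotation about $\hat{\bm u}$, the kernel of this tridiagonal matrix is spanned by $[1,2t,-\sqrt6,2/t,1]^T$ with $t=\tan(\vartheta/2)$. This vector has $N_{uu}<0$ and is excluded. Reversing $\hat{\bm u}$ if necessary, we have $\hat{\bm S}=\hat{\bm u}$. Then only $m=2,-1$ occur, which gives the second spinor.

The one-dimensional problem is equivalent to that of a uniform condensate with a negative quadratic Zeeman energy, and the spinors (\ref{Phi}) are its known $D_2'$ and $C_3$ states~\cite{review}. What has to be shown is that no dependence on the second coordinate lowers the energy.

% =====================================================================
We now turn to two-dimensional textures. The only term of Eq.~(\ref{wU}) without a definite sign is $J_v^v$. Write $\curl J^z=\partial_xJ^z_y-\partial_yJ^z_x$ and
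\begin{equation}
b[\Psi]=2\im(D_u\Psi)^\dagger F_zD_v\Psi.\nn
\end{equation}
Insert $\partial_u\Psi=D_u\Psi+iF_u\Psi$ in $\curl J^z=2\im\partial_u\Psi^\dagger F_z\partial_v\Psi$, and use $2F_uF_z=\{F_u,F_z\}-iF_v$. The result is $\curl J^z=b[\Psi]-J_v^v-\partial_vN_{uz}$, so that
\begin{equation}\label{key}
w=\tfrac12|D\Psi|^2-b[\Psi]+U+\curl J^z+\partial_vN_{uz}.
\end{equation}
The use of a total derivative to complete squares is familiar from chiral magnets~\cite{chiral}, to which the $F\!=\!1/2$ Rashba condensate is closely related~\cite{han}. Here the form $\frac12|D\Psi|^2-b$ is indefinite in general. We show that it is nonnegative on the cyclic manifold.

Let $\nu=(n-1,N)$, and let $\mathcal M=\{\nu=0\}$ be the set of cyclic unit spinors. At $\zeta\in\mathcal M$, the gradients of $n$, $S_a$, $\re A$, and $\im A$ lie along the orthogonal nonzero vectors $\zeta$, $F_a\zeta$, $\mathcal T\zeta$, and $i\mathcal T\zeta$. By Eq.~(\ref{N2}), $\nu$ therefore has rank six on $\mathcal M$. Thus $\mathcal M$ is a compact four-dimensional manifold. Its tangent space is spanned by the orthogonal vectors $i\zeta$ and $iF_a\zeta$, of squared norms $1$ and $2$.

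For $|\nu|<\delta$ with $\delta$ small, $\Psi$ has a unique nearest point $\zeta\in\mathcal M$. The pair $(\zeta,\nu)$ gives smooth coordinates that are covariant under phase and spin rotations. Define $q_i$, $\bm\omega_i$, and $\xi_i$ by
\begin{eqnarray}
\partial_i\zeta&=&i(q_i+\bm\omega_i\cdot\bm F)\zeta,\nn\\
\partial_i\Psi&=&i(q_i+\bm\omega_i\cdot\bm F)\Psi+\xi_i .
\end{eqnarray}
By covariance, $\xi_i$ is normal to $\mathcal M$ at $\zeta$. Equality of the mixed derivatives of $\zeta$ gives
\begin{equation}\label{flat}
\partial_x\bm\omega_y-\partial_y\bm\omega_x=-\bm\omega_x\times\bm\omega_y.
\end{equation}
Put $\bm\varpi_i=\bm\omega_i-u_i\hat{\bm u}$, so that $D_i\zeta=i(q_i+\bm\varpi_i\cdot\bm F)\zeta$ and $|D\zeta|^2=|q|^2+2|\varpi|^2$. We have $F_xF_zF_y-F_yF_zF_x=i(F_z^2-F_x^2-F_y^2)$, whose expectation on $\mathcal M$ is $-2i$. All other terms in $b[\zeta]$ are proportional to $\bm S$ or $N$ and vanish. Hence $b[\zeta]=-2(\varpi_x^x\varpi_y^y-\varpi_x^y\varpi_y^x)$, and
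\begin{eqnarray}\label{squares}
&&\tfrac12|D\zeta|^2-b[\zeta]=\tfrac12|q|^2+|f|^2,\\
&&f=(\omega_x^x+\omega_y^y-1,\ \omega_x^y-\omega_y^x,\ \omega_x^z,\ \omega_y^z).\nn
\end{eqnarray}
The right side does not depend on $\hat{\bm u}$. It vanishes for a helical rotation, so no texture confined to $\mathcal M$ can do better than that rotation. The actual OP can leave $\mathcal M$, either slightly or by forming cores. We control these two possibilities in turn.

% =====================================================================
Small departures from $\mathcal M$ require a rigidity estimate, in the spirit of Ref.~\cite{FJM}, because $f$ does not contain the symmetric traceless part of $\omega$. Let $B_r$ be a disk of radius $r$. We claim that for every smooth solution of Eq.~(\ref{flat}) on $B_2$ there is a constant $\hat{\bm u}$ with
\begin{equation}\label{rigid}
\int_{B_1}|\varpi|^2\le C\tau^2,\qquad \tau^2=\int_{B_2}|f|^2 .
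\end{equation}

We first reduce the claim to bounded $\omega$. By Eq.~(\ref{flat}), there is a two-component unit spinor $s$ on $B_2$ with $\partial_is=\frac i2\bm\omega_i\cdot\bm\sigma s$, where $\bm\sigma$ are the Pauli matrices. Then $\omega_i^a=2\im s^\dagger\sigma_a\partial_is$, and
\begin{equation}
\big(-i\sigma_i\partial_i-\tfrac12\big)s=\tfrac12\big(f_1+if_2\sigma_z-if_3\sigma_y+if_4\sigma_x\big)s.\nn
\end{equation}
Let $s_1$ be the convolution of the right side, restricted to $B_2$, with a fundamental solution of this elliptic operator. Then $\|s_1\|_{H^1(B_2)}\le C\tau$. The remainder $s_0=s-s_1$ solves the homogeneous equation, so $s_0$ and $\nabla s_0$ are bounded by $C(1+\tau)$ on $B_{7/4}$. This proves Eq.~(\ref{rigid}) unless $\tau$ is small.

For small $\tau$, the bound $\||s_0|-1\|_{L^2}\le C\tau$ and the gradient bound give $|s_0|\ge\frac12$ on $B_{3/2}$. Put $s'=s_0/|s_0|$. Since $|s'-s|\le2|s_1|$ and
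\begin{equation}
\nabla|s_0|=\re(s'-s)^\dagger\nabla s_0-\re s^\dagger\nabla s_1,\nn
\end{equation}
we have $\|s-s'\|_{H^1(B_{3/2})}\le C\tau$. The field $\omega'$ of $s'$ is therefore bounded, obeys Eq.~(\ref{flat}), and is within $C\tau$ of $\omega$ in $L^2(B_{3/2})$. We may replace $\omega$ by $\omega'$.

Now set $T=\omega_x^x-\omega_y^y-i(\omega_x^y+\omega_y^x)$. The in-plane components of Eq.~(\ref{flat}) are the Cauchy-Riemann equations for $T$, with a source consisting of first derivatives of $f$ and terms $O(|f|)$. The Cauchy and Beurling transforms are bounded on $L^2(B_{3/2})$. Hence $T$ is within $C\tau$ in $L^2$ of a holomorphic function $Z$. The $z$ component of Eq.~(\ref{flat}) reads $|T|^2-1=4\curl\omega^z+O(|f|)$. For every test function $\phi$ in $B_{3/2}$ it follows that
\begin{equation}\label{weak}
\Big|\int\phi\,(|Z|^2-1)\Big|\le C\tau\|\phi\|_{C^1}.
\end{equation}
Take $\phi$ to be the Laplacian of a cutoff and use $\nabla^2|Z|^2=4|Z'|^2$. This gives $|Z-Z_0|^2\le C\tau$ on $B_{4/3}$, where $Z_0$ is the value at the center. The harmonic function
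\begin{equation}
|Z|^2-1-|Z-Z_0|^2=|Z_0|^2-1+2\re\bar Z_0(Z-Z_0)\nn
\end{equation}
then also obeys the bound (\ref{weak}) in $B_{4/3}$. By the mean value property, it and its gradient are $O(\tau)$ on $B_1$. Thus $|Z_0|=1+O(\tau)$ and $Z'=O(\tau)$, so $Z=e^{-2i\varphi}+O(\tau)$ for some angle $\varphi$. The choice $\hat{\bm u}=(\cos\varphi,\sin\varphi)$ proves Eq.~(\ref{rigid}).

% =====================================================================
Next we bound the energy in a disk $B_2$ on which $|\nu|<\delta$. We choose $\hat{\bm u}$ from Eq.~(\ref{rigid}) and take $g\le\delta$. Let $d=(n-1,N-N^*)$, so that $U\ge|d|^2/(Cg)$.

Different disks have different $\hat{\bm u}$. The total derivative in Eq.~(\ref{key}) must therefore be replaced by one that does not involve $\hat{\bm u}$. Let $I$ be the in-plane $2\times2$ block of $2n\delta_{ab}+N_{ab}$, and define
\begin{equation}
\alpha_i=J_i^z-\sum_{a,b=x,y}N_{za}(I^{-1})_{ab}J_i^b .
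\end{equation}
We have $J_i^b=u_iI_{bu}+O(|D\Psi|)$, and $N_{zx}$ and $N_{zy}$ are components of $d$. The sum thus equals $u_iN_{uz}+\rho_i$ with $\rho=O(|d||D\Psi|)$. Equation~(\ref{key}) becomes
\begin{equation}\label{walpha}
w-\curl\alpha=\tfrac12|D\Psi|^2-b[\Psi]+U+\curl\rho .
\end{equation}

Let $h$ be the spinor with coordinates $\zeta$ and $\nu=(0,N^*)$. Put $\eta=\Psi-h=O(|d|)$ and $\Xi=(\Psi+h)/2$. The maps $\Psi\mapsto\zeta\mapsto h$ commute with rotations about $\hat{\bm u}$, so their differentials send $D\Psi$ to $D\zeta$ to $Dh$. The second map is within $O(g)$ of the identity in $C^1$. Consequently
\begin{equation}
|D\Xi|\le C|D\Psi|,\qquad Dh=D\zeta+O(g|D\zeta|).\nn
\end{equation}
Expanding $b$ and using $[F_u,F_z]=-iF_v$ gives the identity
\begin{equation}
b[\Psi]-b[h]=\curl\big(2\im\eta^\dagger F_zD\Xi\big)+2\im\eta^\dagger F_vD_v\Xi .\nn
\end{equation}
Finally, $D\Psi=D\zeta+\xi+O(\delta|D\zeta|)$, with $\xi$ orthogonal to $D\zeta$. Define the $\hat{\bm u}$-independent quantity
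\begin{equation}
G=\tfrac12|q|^2+\tfrac12|\xi|^2+|f|^2 .
\end{equation}
Equations~(\ref{squares}) and (\ref{walpha}) now give
\begin{eqnarray}
w-\curl\alpha&\ge&G+U-C\delta|D\Psi|^2\nn\\
&&-C|d||D\Psi|+\curl\tilde\rho,\nn
\end{eqnarray}
with $\tilde\rho=O(|d||D\Psi|)$.

Multiply by $\chi=\phi^2$, where $0\le\phi\le1$ is supported in $B_1$ and $|\nabla\phi|\le C$, and integrate the last term by parts. The terms containing $d$ are at most $C\phi|d||D\Psi|\le\frac12\chi U+C'g|D\Psi|^2$. By Eq.~(\ref{rigid}), $\int_{B_1}|D\Psi|^2\le C\int_{B_2}G$. We obtain
\begin{equation}\label{local}
\int\chi\,(w-\curl\alpha)\ge\int\chi\,\big(G+\tfrac12U\big)-C\delta\int_{B_2}G .
\end{equation}

% =====================================================================
It remains to treat the cores. Since $|J_x^x+J_y^y|\le\sqrt{8n}\,|\nabla\Psi|$, we have
\begin{equation}\label{coercive}
w\ge\tfrac14e-7n,\qquad e=|\nabla\Psi|^2+V/g .
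\end{equation}
On any periodic cell, $\int w$ therefore has a minimizer. It is a smooth solution of
\begin{equation}\label{GP}
\tfrac12\nabla^2\Psi=iF_i\partial_i\Psi+\Psi+g^{-1}\partial V/\partial\Psi^\dagger .
\end{equation}
It suffices to prove $\int w\ge0$ for such solutions.

Equation~(\ref{GP}) gives $\frac14\nabla^2n\ge-3n+c_0n(n-1)/(cg)$. Evaluating this at the maximum of $n$ shows that $n\le2$ for small $g$. The interpolation inequality $\|\nabla\Psi\|_\infty^2\le C\|\Psi\|_\infty\|\nabla^2\Psi\|_\infty$ then yields $|\nabla\Psi|\le Cg^{-1/2}$.

A core costs a logarithmically large energy. We adapt the Pohozaev argument of Ginzburg-Landau theory~\cite{GL}. Suppose that $\int_{B_1}e\le\Lambda$ on the unit disk about some point, which we take as the origin. For some radius $g^{1/2}\le r\le g^{1/4}$, we must have $r\oint_{\partial B_r}e\le4\Lambda/|\ln g|$. Multiply Eq.~(\ref{GP}) by $(\bm r\cdot\nabla\Psi)^\dagger$, take the real part, and integrate over $B_r$:
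\begin{equation}
\frac2g\int_{B_r}V\le r\oint_{\partial B_r}e+Cr(\Lambda+1)\le\frac{C(\Lambda+1)}{|\ln g|}.\nn
\end{equation}
If $V=V_0$ at the origin, the gradient bound gives $V\ge V_0/2$ within a distance $V_0g^{1/2}/C$. Therefore
\begin{equation}\label{clear}
V_0^3\le C(\Lambda+1)/|\ln g| .
\end{equation}
For fixed $\Lambda$ and $\delta$, this forces $|\nu|<\delta$ at the origin once $g$ is small enough.

We now assemble these estimates. Repeat the periodic cell until it is large, and choose a maximal set of points $\bm r_j$ at mutual distances at least $\frac12$. Take a partition of unity $\sum_j\chi_j=1$, with $\chi_j=\phi_j^2$ supported in $B_1(\bm r_j)$ and $|\nabla\phi_j|\le C$. A disk of radius $4$ contains at most $M$ of the points, where $M$ is an absolute constant.

Put $E_j=\int\chi_je$. Call $j$ \emph{hot} if $E_j>K$, where $K$ is fixed below. Call $j$ \emph{bad} if a hot point lies within distance $4$ of $\bm r_j$, and \emph{good} otherwise. For good $j$ we have $\int_{B_3(\bm r_j)}e\le MK$. By Eq.~(\ref{clear}), $|\nu|<\delta$ on $B_2(\bm r_j)$ for small $g$, so Eq.~(\ref{local}) applies with its own $\hat{\bm u}_j$ and $U_j$. With $\chi_{\rm g}=\sum_{\rm good}\chi_j$,
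\begin{eqnarray}
\int w&=&\sum_{\rm good}\int\chi_j(w-\curl\alpha)\nn\\
&&-\int(\nabla\chi_{\rm g}\times\alpha)_z+\sum_{\rm bad}\int\chi_jw .\nn
\end{eqnarray}
On the support of $\chi_{\rm g}$, $|\alpha|\le C|\nabla\Psi|$, and $|\nabla\chi_{\rm g}|\le C\sum_{\rm bad}\phi_j$. By Eq.~(\ref{coercive}) and the Schwarz inequality, the second line is at least $\sum_{\rm bad}(E_j/8-C)$.

Since $G\le C(1+|\nabla\Psi|^2)$ wherever it is defined, the error terms of Eq.~(\ref{local}) add up to at most
\begin{equation}
C\delta\Big[\sum_{\rm good}\int\chi_jG+\sum_{\rm bad}(1+E_j)\Big].\nn
\end{equation}
Fix $\delta$ so that $C\delta\le1/16$. The bad points then contribute at least $\sum_{\rm bad}(E_j/16-C_1)$, where $C_1$ does not depend on $K$ or $g$. Each hot point is bad, and there are at most $M$ bad points per hot point. Choose $K=16(MC_1+1)$, and finally choose $g_0$ from Eq.~(\ref{clear}) with $\Lambda=MK$. The result is
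\begin{equation}\label{global}
\int w\ \ge\ \frac12\sum_{\rm good}\int\chi_j(G+U_j)+\#\{\text{hot points}\}.
\end{equation}
This proves Eq.~(\ref{main}).

Any OP with $\int w=0$ is a minimizer and hence obeys Eq.~(\ref{global}). It has no hot points, $G=0$ everywhere, and $U_j=0$ in each cell. By Eq.~(\ref{rigid}), $\omega=\hat{\bm u}_j\hat{\bm u}_j$ on $B_1(\bm r_j)$, so overlapping disks share the same axis. Thus $D\Psi=0$ and $U=0$ everywhere, and $\Psi$ is a helix. This completes the proof of (i).

% =====================================================================
For (ii), consider trapped ground states with $\mathcal N\to\infty$ particles. The maximum principle bounds their density uniformly. By elliptic estimates, a subsequence converges locally in $C^1$ around $R\bm r_0$ to a bounded solution of Eq.~(\ref{GP}) on the plane.

This limit minimizes $\int w$ under compactly supported changes. Indeed, such a change alters the particle number by $\Delta\mathcal N=O(1)$. The number can be restored by multiplying the whole OP by $1+O(1/\mathcal N)$. The quadratic and quartic parts of the energy are $O(\mathcal N)$, because the chemical potential is bounded. The restoration therefore changes the energy by $-\mu\Delta\mathcal N+o(1)$.

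Now replace the limit by a helix inside $B_{L-1}$, on which $w=0$, and interpolate across the annulus. This gives $\int_{B_L}w\le O(L)$, where the constant may now depend on $g$. The bounds on $n$ and $\nabla\Psi$ hold for bounded solutions on the plane, since the supremum of $n$ is attained in a limit of translates. The derivation of Eq.~(\ref{global}) thus applies to the points in $B_L$, with a boundary error $O(L)$. There are consequently $O(L)$ bad points, and by Eq.~(\ref{rigid})
\begin{equation}
\sum_{{\rm good},\ \bm r_j\in B_L}\int\chi_j\big(|D\Psi|^2+U_j\big)=O(L),\nn
\end{equation}
with $D$ taken along $\hat{\bm u}_j$. Only $O(L)$ terms can exceed a given tolerance. A periodic limit has mean $w\le0$ and is a helix by the equality case above. This proves (ii).

% =====================================================================
Let us now describe the phase diagram, in the original units. For $g<g_0$ it contains two phases, separated by a first-order transition exactly at $c_2=20c_1$. For $c_2<20c_1$, the helix turns about a twofold axis of the cyclic OP, with $\bm S=0$ and $|A|=\sqrt5\kappa^2/c_2$. For $c_2>20c_1$, it turns about a threefold axis (a point node), with $A=0$ and a uniform magnetization $\bm S=\kappa^2\hat{\bm u}/2c_1$. Both phases have uniform density and no vortices. By (ii), the bulk of a large cloud is helical when $1/R\ll\kappa<\sqrt{g_0c\bar n}$. Thus a large value of $\kappa$ times the cloud radius, the parameter used in Ref.~\cite{kawakami}, does not by itself produce a lattice.

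Statement (i) has two further consequences. First, if $c_0\ge c$, replacing $(c_0,c_1,c_2)$ by $(c,c,20c)$ can only lower $w$. The threshold in (i) can then be taken to be an absolute constant.

Second, Eq.~(\ref{main}) also holds for the anisotropic SOC $-\kappa J_x^x-\kappa'J_y^y$ with $|\kappa'|<\kappa$. That energy is a convex combination of Eq.~(\ref{H}) and its image under $y\to-y$. The only minimizers common to both are the helices along $\hat{\bm x}$, which are therefore the ground states.

A restriction on $g$ is necessary. Take the square pattern of Ref.~\cite{xu} in the form $\Psi=\sqrt{\bar n/2}\,(\Psi_x+i\Psi_y)$. Here $\Psi_x$ and $\Psi_y$ are the time-reversal invariant unit standing waves along $\hat{\bm x}$ and $\hat{\bm y}$, built from $m=\pm2$ along those axes. Both have single-particle energy $-2\kappa^2$. For a suitable origin, their overlap is $\frac12\cos2\kappa x\cos2\kappa y$.

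The cross terms in $n$ and $N$ vanish by time reversal, so $n=\bar n$ and $N=\frac{\bar n}2{\rm diag}(1,1,-2)$. Also $A=i\bar n\Psi_x^\dagger\Psi_y/\sqrt5$. The mean of $|A|^2$ is $\bar n^2/80$, and by Eq.~(\ref{N2}) that of $\bm S^2$ is $3\bar n^2/4$. Subtracting the right side of Eq.~(\ref{main}) from the energy density of this state leaves
\begin{equation}
\frac{c\bar n^2}{8}\,(g^2-8g+X),\qquad X=\frac{3c_1+c_2/20}{c}.
\end{equation}
For $4c_1<c_2<260c_1$ we have $X<16$. In the range $4-\sqrt{16-X}<g\le4$, the square pattern then lies below every OP that depends on a single coordinate. A transition out of the helical phase must therefore occur at a nonzero $g$ no larger than $4-\sqrt{16-X}$. At $c_2=20c_1$ this bound is $4-2\sqrt3\approx0.54$.

% =====================================================================
To summarize, we have found the exact GP ground state of the Rashba-coupled cyclic condensate at weak SOC. It is a single helix, about a twofold or a threefold axis according to the sign of $c_2-20c_1$. The hexagonal lattice, the $\frac13$-vortex lattice, and all other periodic textures have strictly higher energy, and they can appear only above a nonzero coupling.

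The proof gives a positive $g_0$ but no useful numerical value, and it does not locate the transition to a lattice. In a trap, it does not exclude sparse defects or domain walls, and it does not describe the dilute edge. It also uses the precise Rashba form of the SOC. The Rashba-like coupling $\beta=1$ used in the numerical work of Ref.~\cite{kawakami}, and fluctuations beyond the GP theory, are not covered.

\end{document}
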